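\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sec}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title[Spectral characterization of uniform transience]{Note on the spectral characterization of uniformly transient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the characterization of uniformly transient graphs due to Keller, Lenz, Schmidt and Wojciechowski. A connected weighted graph is shown to be uniformly transient if and only if its Laplacian has at least one positive eigenvalue for every finite measure. On every other graph, a generic finite measure gives spectrum $[0,\infty)$, purely singular continuous away from zero. If the resistance across edges is bounded, the generic $\ell^p$ spectrum is then the whole Liskevich--Perelmuter sector for every $p$.

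Moreover, uniform transience fails exactly when every countable unbounded subset of $(0,\infty)$ can be prescribed, by means of a finite measure, as the set of positive eigenvalues of a Laplacian with simple pure point spectrum. This statement is optimal. As an application, we determine all spectra arising from finite measures on any graph with standard weights and bounded degree.
\end{abstract}

\maketitle

\section*{Introduction}
A Laplacian on an infinite graph is built from an energy form and a measure, and one may vary the measure while keeping the form fixed. This raises two questions:
\begin{itemize}
\item Which spectral features are forced by the form alone?
\item Which spectra can be produced by the choice of the measure?
\end{itemize}
For finite measures, both questions turn out to be governed by \emph{uniform transience}, that is, by a positive lower bound on the capacities of points, see e.g.\ \cite{BCG}.

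The main theorem of Keller, Lenz, Schmidt and Wojciechowski \cite{KLSW} characterizes this property by a supremum norm inequality and by a Feller-type condition: for every finite measure, all functions in the form domain vanish at infinity. From this they deduce that finite measures on such graphs give discrete and $\ell^p$ independent spectrum. Later, Lenz, Schmidt and Stollmann \cite{LSS} expressed the best constant in the inequality through the infimum of the spectral gaps over all probability measures. Hua, Keller, Schwarz and Wirth \cite{HKSW} proved that the eigenvalues grow at least linearly and that, for bounded degree, they can be $o(k^{1+\eps})$. These results leave open whether the spectral type or the $\ell^p$ spectra detect uniform transience, and which spectra actually occur.

Our main result (Theorem \ref{main}) is a dichotomy valid for all connected graphs. It shows that the Feller-type condition of \cite{KLSW} can be replaced by much weaker ones, such as the existence of a single positive eigenvalue or of a single point of $[0,\infty)$ outside the spectrum. Furthermore, it suffices to know any of these conditions for a non-meagre set of finite measures. The reason is that, without uniform transience, singular continuous spectrum filling the half-line is generic (Theorem \ref{generic}). If the resistance across edges is bounded, as it is for standard weights, then the generic $\ell^p$ spectra are as large as the Markov property permits (Theorem \ref{sector}).

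The second question is taken up in Theorem \ref{inverse}. If uniform transience fails, then every countable unbounded set $\Lambda\subseteq(0,\infty)$ is the exact set of positive eigenvalues for some finite measure. On a uniformly transient graph whose capacities do not tend to infinity, such as $\Z^d$ with $d\geq3$, the only restriction is $\sum_{\lm\in\Lambda}1/\lm<\infty$. If the capacities tend to infinity, then there are always further restrictions, which we do not determine. In Section \ref{optimal} we identify the operators which occur on all transient graphs that are not uniformly transient. We also show there that the assumption in the $\ell^p$ statement cannot be dropped.

Several ideas are borrowed. Rozenblum and Solomyak \cite{RS} used almost orthogonal Green functions to prescribe eigenvalue \emph{asymptotics} on $\Z^2$ and on a class of graphs of dimension greater than two. Adding one vertex at a time by the implicit function theorem is the method of \cite{HK}, see also \cite{Kh}. There, all non-zero matrix entries may be chosen, whereas here the form is fixed. Our category argument follows the scheme of Simon \cite{Sim} and relies on a theorem of del Rio, Makarov and Simon \cite{DMS} and Gordon \cite{Gor}. The measures in Section \ref{lp} are modelled on the optimal Hardy weights of \cite{DFP,KPP}. Individual operators showing that the $\ell^p$ sector cannot be improved are known from \cite{Voi,Kun}; for $\ell^p$ spectra of graphs see \cite{BHK}. Two auxiliary facts of a standard nature are proven in the appendices.

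\section{Framework: graphs, capacities and finite measures}
In this section we fix notation and collect what we need from \cite{KLSW}. The basic facts stated without proof can be found in Section 1 and Appendix B of that work.

\bigskip

Let $X$ be a countably infinite set. We write $C_c(X)$ for the finitely supported functions, $C_0(X)$ for their uniform closure and $1_x$ for the indicator function of $\{x\}$. By $x\to\infty$ we mean that $x$ leaves every finite set. Throughout, $(b,c)$ is a \emph{connected graph} over $X$. Thus, $c:X\to[0,\infty)$ is arbitrary, $b:X\times X\to[0,\infty)$ is symmetric with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$, and any two vertices are joined by a chain of \emph{neighbors}, i.e., of pairs with $b(x,y)>0$. We speak of \emph{standard weights} if $c=0$ and $b$ takes values in $\{0,1\}$. The energy of a function $f$ is
$$Q(f)=\frac12\sum_{x,y\in X}b(x,y)|f(x)-f(y)|^2+\sum_{x\in X}c(x)|f(x)|^2 .$$
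Fix $o\in X$ and let $D_0$ be the closure of $C_c(X)$, within the functions of finite energy, for the scalar product $\as{f,g}_o=Q(f,g)+f(o)g(o)$. This is a Hilbert space with continuous point evaluations, and a different choice of $o$ gives an equivalent norm. Normal contractions preserve $D_0$ and do not increase $Q$. The \emph{capacity} of $x$ is
$$\cp(x)=\inf\{Q(\ph):\ph\in C_c(X),\ \ph(x)=1\}.$$
The graph is \emph{recurrent} if $c=0$ and $1\in D_0$; then all capacities vanish. Otherwise it is \emph{transient}; then all capacities are positive and $Q^{1/2}$ is an equivalent norm on $D_0$.

Let $\M=\{m\in\ell^1(X):m>0\}$ be the set of finite measures of full support. It is a $G_\delta$ subset of $\ell^1(X)$ and, hence, a Baire space. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\M$. We write $\as{\cdot,\cdot}_m$ and $\|\cdot\|_m$ for the scalar product and norm of $\ell^2(X,m)$. The restriction of $Q$ to $D_0\cap\ell^2(X,m)$ is a Dirichlet form with core $C_c(X)$. Its operator is the \emph{Laplacian} $L_m$. For $m\in\M$, the kernel of $L_m$ is trivial in the transient case and consists of the constants in the recurrent case. The semigroup acts on $\ell^p(X,m)$, $1\le p<\infty$, with generator $-L_{m,p}$, and $L_{m,\infty}$ is the adjoint of $L_{m,1}$. Spaces are complexified where necessary.

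\begin{theorem}[{\cite[Theorems 2.1 and 7.2]{KLSW}}]\label{known}
The following assertions are equivalent:
\begin{itemize}
\item[(i)] $D_0\subseteq C_0(X)$.
\item[(ii)] $\|\cdot\|_\infty\leq CQ^{1/2}$ on $C_c(X)$ for some $C$.
\item[(ii$'$)] $\|\cdot\|_\infty\leq C\|\cdot\|_o$ on $C_c(X)$ for some $C$.
\item[(iii)] $D_0\cap\ell^2(X,m)\subseteq C_0(X)$ for all $m\in\M$.
\item[(iv)] $\inf_x\cp(x)>0$.
\end{itemize}
If they hold and $m\in\M$, then $\sigma(L_{m,p})$ is discrete and independent of $p$, and $t\mapsto e^{-tL_{m,1}}$ is norm analytic on $(0,\infty)$.
\end{theorem}

Such graphs are called \emph{uniformly transient}. Define $k_x\in D_0$ by $\as{f,k_x}_o=f(x)$ for all $f\in D_0$, and set
$$e_x=\frac{k_x}{\|k_x\|_o},\qquad \kappa=\liminf_{x\to\infty}\cp(x),\qquad \kappa_o=\liminf_{x\to\infty}\|k_x\|_o^{-2}.$$

\begin{lemma}[Properties of the kernels]\label{kernels}
\mbox{}
\begin{itemize}
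\item[(a)] The $k_x$ are strictly positive and linearly independent, and their span is dense in $D_0$.
\item[(b)] We have $e_x\to0$ weakly as $x\to\infty$.
\item[(c)] Uniform transience is equivalent to $\kappa>0$ and to $\kappa_o>0$. Moreover, $\kappa<\infty$ if and only if $\kappa_o<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Independence follows from $\as{k_x,1_y}_o=1_y(x)$, and density is clear. As the unique minimizer of $\|f\|_o^2-2f(x)$, the function $k_x$ equals $|k_x|$. If $k_x(y)=0$, then $0\le\as{k_x,1_y}_o=-\sum_zb(y,z)k_x(z)$. So $k_x$ vanishes at all neighbors of $y$ and, hence, everywhere, which is impossible.

(b) For $\ph\in C_c(X)$ we have $\as{\ph,e_x}_o=0$ for all but finitely many $x$.

(c) We have $\|k_x\|_o^{-2}=\inf\{\|\ph\|_o^2:\ph\in C_c(X),\ \ph(x)=1\}>0$. So $\kappa_o>0$ is condition (ii$'$), while $\kappa>0$ is condition (iv). If these hold, then $\cp(x)$ and $\|k_x\|_o^{-2}$ are comparable by transience. Otherwise, $\kappa=\kappa_o=0$.
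\end{proof}

The next lemma is a standard computation.

\begin{lemma}[Trace formula]\label{trace}
Let $(b,c)$ be uniformly transient and $m\in\M$. Then, the diagonal entries of $L_m^{-1}$ in the orthonormal basis $(m(x)^{-1/2}1_x)$ are $m(x)/\cp(x)$. In particular, $L_m^{-1}$ is trace class.
\end{lemma}
\begin{proof}
We have $L_m^{-1}=JJ^*$ for the bounded embedding $J:(D_0,Q)\to\ell^2(X,m)$. The vector $J^*(m(x)^{-1/2}1_x)$ represents the functional $f\mapsto m(x)^{1/2}f(x)$, whose squared norm is $m(x)/\cp(x)$.
\end{proof}

We will also use measures of finite support. Let $F\subseteq X$ be finite with $o\in F$, and let $H_F$ be the span of the $k_x$, $x\in F$. Its orthogonal complement consists of the functions vanishing on $F$. As $o\in F$, this complement is $Q$-orthogonal to $H_F$ as well. Restriction identifies $H_F$ with $\R^F$. For $m:F\to(0,\infty)$, extended by zero, we call $\lm$ an \emph{eigenvalue of $(F,m)$} with eigenfunction $f\in H_F\setminus\{0\}$ if
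\begin{equation}\label{eigen}
Q(f,g)=\lm\as{f,g}_m
\end{equation}
for all $g\in H_F$ or, equivalently, for all $g\in D_0$. The space $H_F$ has a basis of eigenfunctions. The eigenvalue $0$ occurs exactly in the recurrent case, with eigenfunction $k_o=1$.

\section{Uniformly transient graphs}
In this section we state the main result and derive it from Theorems \ref{generic} and \ref{sector}, which are proven later and independently of it.

\bigskip

We say that the graph has \emph{bounded edge resistance} if there is a $K>0$ with
\begin{equation}\label{edge}
|\ph(x)-\ph(y)|^2\le KQ(\ph)
\end{equation}
for all $\ph\in C_c(X)$ and all neighbors $x,y$. This holds for every uniformly transient graph. It also holds whenever the non-zero values of $b$ are bounded away from zero. For $1\le p\le\infty$ we set
$$\Sec_p=\{re^{i\vartheta}:r\ge0,\ |\vartheta|\le\arcsin|1-2/p|\}.$$
Liskevich and Perelmuter \cite{LP} proved that a symmetric sub-Markovian semigroup is holomorphic and contractive on $L^p$, $1<p<\infty$, in the sector $|\arg t|<\arccos|1-2/p|$. Together with contractivity for $p=1,\infty$, this gives
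\begin{equation}\label{LP}
\sigma(L_{m,p})\subseteq\Sec_p,\qquad 1\le p\le\infty .
\end{equation}

\begin{theorem}[The main characterization]\label{main}
Let $(b,c)$ be a connected graph over $X$ and let \textup{(P)} be any one of the following properties of $m\in\M$:
\begin{itemize}
\item[(P1)] $D_0\cap\ell^2(X,m)\subseteq C_0(X)$.
\item[(P2)] $e^{-tL_m}1\in C_0(X)$ for some $t>0$.
\item[(P3)] $e^{-tL_m}\ell^2(X,m)\subseteq\ell^p(X,m)$ for some $t>0$ and some $p>2$.
\item[(P4)] $(L_m+1)^{-1}$ is trace class.
\item[(P5)] $L_m$ has an orthonormal basis of eigenfunctions.
\item[(P6)] $L_m$ has at least one positive eigenvalue.
\item[(P7)] $L_m$ has no singular continuous spectrum.
\item[(P8)] $\sigma(L_m)\neq[0,\infty)$.
\end{itemize}
Then, the following assertions are equivalent:
\begin{itemize}
\item[(i)] The graph is uniformly transient.
\item[(ii)] Every $m\in\M$ satisfies \textup{(P)}.
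\item[(iii)] The set of $m\in\M$ satisfying \textup{(P)} is not meagre.
\end{itemize}
For graphs of bounded edge resistance, the list can be extended by:
\begin{itemize}
\item[(P9)] $\sigma(L_{m,p})=\sigma(L_m)$ for some $p\neq2$.
\item[(P10)] $\sigma(L_{m,p})\neq\Sec_p$ for some $p$.
\item[(P11)] $t\mapsto e^{-tL_{m,1}}$ is norm continuous for large $t$.
\end{itemize}
\end{theorem}

\begin{remark}
The equivalence of (i) and (ii) for (P1) is the Feller-type characterization of \cite{KLSW}. The new content is the implication (iii) $\Longrightarrow$ (i).
\end{remark}

\begin{proof}
(i) $\Longrightarrow$ (ii): Theorem \ref{known} gives (P1) and (P9)--(P11). As $e^{-tL_m}$ maps $\ell^2(X,m)$ into the form domain, (P1) implies (P2) and (P3). Lemma \ref{trace} gives (P4) and, hence, (P5)--(P8).

(ii) $\Longrightarrow$ (iii): This is Baire's theorem.

(iii) $\Longrightarrow$ (i): Suppose that (i) fails. By Theorem \ref{generic}, a generic $m$ has none of the properties (P4)--(P8). To exclude (P1)--(P3), it suffices to see that each of (P2) and (P3) makes $e^{-tL_m}$ compact and so implies (P5). For (P3), this follows from the closed graph theorem, since $\ell^p(X,m)$ embeds compactly into $\ell^2(X,m)$ by H\"older's inequality. For (P2), the inequality $|e^{-tL_m}f|^2\le(e^{-tL_m}1)(e^{-tL_m}|f|^2)$ yields
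$$\|1_{X\setminus F}\,e^{-tL_m}\|^2\le\sup_{X\setminus F}e^{-tL_m}1$$
for finite $F$, so that $e^{-tL_m}$ is a norm limit of finite rank operators.

If the edge resistance is bounded, then $\sigma(L_{m,p})=\Sec_p$ for generic $m$ and all $p$ by Theorem \ref{sector}. This excludes (P9) and (P10). It also excludes (P11), because $i\R\subseteq\Sec_1$, whereas the spectrum of the generator of an eventually norm continuous semigroup meets $i\R$ in a bounded set \cite[Theorem II.4.18]{EN}.
\end{proof}

\section{Uniform transience and the inverse spectral problem}
In this section we characterize uniform transience by the sets of eigenvalues that finite measures can produce.

\bigskip

We say that $m\in\M$ \emph{realizes} $\Lambda\subseteq(0,\infty)$ if $L_m$ has an orthonormal basis of eigenfunctions, all eigenvalues are simple, and $\Lambda$ is the set of positive eigenvalues. The set $\Lambda$ need not be discrete.

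\begin{theorem}[Prescribing the eigenvalues]\label{inverse}
Let $(b,c)$ be a connected graph and let $\Lambda$ range over the countable unbounded subsets of $(0,\infty)$.
\begin{itemize}
\item[(a)] If $\kappa=0$, then every $\Lambda$ is realized by some $m\in\M$.
\item[(b)] If $0<\kappa<\infty$, then $\Lambda$ is realized by some $m\in\M$ if and only if $\sum_{\lm\in\Lambda}1/\lm<\infty$.
\item[(c)] If $\kappa=\infty$, then this summability is necessary but not sufficient.
\end{itemize}
In particular, the graph is uniformly transient if and only if some $\Lambda$ is not realized.
\end{theorem}

We first describe the effect of adding a vertex $y\notin F$ to a finite set $F\ni o$. Let $a_y$ be the orthogonal projection of $e_y$ onto $H_F$. By Lemma \ref{kernels}, we have $\|a_y\|_o<1$ and $a_y\to0$ as $y\to\infty$. Write $e_y=a_y+(1-\|a_y\|_o^2)^{1/2}u_y$. Then, $u_y$ is a unit vector vanishing on $F$, and $(f,s)\mapsto f+su_y$ is an isometry of $H_F\oplus\R$ onto $H_{F\cup\{y\}}$. Let $m'$ equal $\nu$ on $F$ and $w\|k_y\|_o^{-2}$ at $y$. In these coordinates, $Q$ and $\|\cdot\|_{m'}^2$ become
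\begin{equation}\label{pencil}
\begin{split}
q(f,s)&=Q(f)+s^2,\\
M(f,s)&=\sum_{x\in F}\nu(x)f(x)^2+w\big(\as{f,a}_o+(1-\|a\|_o^2)^{1/2}s\big)^2
\end{split}
\end{equation}
with $a=a_y$. Thus, $y$ enters only through the finite-dimensional parameter $a$.

We call $(F,m)$ \emph{regular} if its eigenvalues $\lm_j$ are simple and the squares $f_j^2|_F$ of the eigenfunctions with $\lm_j>0$ are linearly independent.

\begin{lemma}[Adding a vertex and an eigenvalue]\label{add}
Let $(F,m)$ be regular with eigenvalues $\lm_1,\dots,\lm_n$ and eigenfunctions $f_1,\dots,f_n$, and let $\eps>0$. Consider $y\notin F$ and $\lm\in(0,\infty)\setminus\{\lm_1,\dots,\lm_n\}$ in one of the following situations:
\begin{itemize}
\item[(a)] $y$ is given and $\lm$ is sufficiently large.
\item[(b)] $\lm$ is given and $y$ lies outside a sufficiently large finite set.
\end{itemize}
Then, there is a regular pair $(F\cup\{y\},m')$ with eigenvalues $\lm_1,\dots,\lm_n,\lm$ and with eigenfunctions $f_j'$ for $\lm_j$ such that
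$$\sum_{x\in F}|m'(x)-m(x)|<\eps\qquad\text{and}\qquad\|f_j'-f_j\|_o<\eps,\quad j\le n.$$
Moreover, $m'(y)<\eps$ in case \textup{(a)} and $m'(y)\le2\lm^{-1}\|k_y\|_o^{-2}$ in case \textup{(b)}.
\end{lemma}
\begin{proof}
We regard $(\nu,w,a)$ in \eqref{pencil} as free parameters near the base point $(m,0,a_y)$ in case (a) and $(m,1/\lm,0)$ in case (b). We write the eigenvalue problem as
$$M(v,\cdot)=\theta\,(q+M)(v,\cdot),$$
so that an eigenvalue $\lm'$ in \eqref{eigen} corresponds to $\theta=1/(1+\lm')$.

At both base points, $M(f,s)=\|f\|_m^2+ws^2$ and $q+M$ is positive definite. The eigenvalues are $\theta_j=1/(1+\lm_j)$ with eigenvectors $(f_j,0)$ and $\theta_{n+1}=w/(1+w)$ with eigenvector $(0,1)$. They are distinct. Hence, near the base point, the eigenvalues stay simple, and eigenvalues and eigenvectors can be chosen to depend smoothly on the parameters. In the recurrent case one eigenvalue is constantly $1$, as $q$ has a kernel. Let $\Theta$ be the vector of the eigenvalues different from $1$.

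The derivative of an eigenvalue $\theta$ with eigenvector $v$ is
\begin{equation}\label{derivative}
\dot\theta=(1-\theta)\frac{\dot M(v)}{(q+M)(v)}.
\end{equation}
So, at the base point, the $\nu$-gradient of $\theta_j$ is a positive multiple of $f_j^2|_F$ if $\lm_j>0$, while $\theta_{n+1}$ has vanishing $\nu$-gradient and positive $w$-derivative. By regularity, the derivative of $\Theta$ with respect to $(\nu,w)$ is surjective. The implicit function theorem now shows the following: for $a$ and $\tau$ near the base values of $a$ and $\Theta$, the equation $\Theta(\nu,w,a)=\tau$ has a solution $(\nu,w)$, which tends to its base value when $a$ and $\tau$ do.

We apply this with $a=a_y$ and with the $\tau$ corresponding to $\lm_1,\dots,\lm_n,\lm$. This is possible since $1/(1+\lm)\to0$ in case (a) and $a_y\to0$ in case (b). All eigenvalues $\theta$ at the solution are positive. Hence, $M(0,1)>0$, which means $w>0$. So the solution defines a positive measure $m'$ on $F\cup\{y\}$, and the asserted estimates follow by continuity. Surjectivity of the derivative persists near the base point. By \eqref{derivative}, this is the regularity of the new pair.
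\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
\emph{Existence in (a) and (b):} By Lemma \ref{kernels} we have $\sum_{\lm\in\Lambda}\kappa_o/\lm<\infty$ in both cases. Enumerate $X$ and $\Lambda$. We construct regular pairs $(F_n,m_n)$ with eigenvalues $\lm_1,\dots,\lm_n$ and eigenfunctions $f_1^n,\dots,f_n^n$. Let $F_1=\{o\}$. In the transient case we choose $m_1(o)$ so that $\lm_1\in\Lambda$. In the recurrent case $\lm_1=0$ and we take $m_1(o)=1$.

Suppose that $(F_n,m_n)$ is given. As the $f_j^n$ form a basis of $H_{F_n}$, there is a $\delta_n>0$ such that every unit vector of $H_{F_n}$ is within $1/n$ of the span of $g_1,\dots,g_n\in D_0$ whenever $\|g_j-f_j^n\|_o\le\delta_n$ for all $j$. We take $\delta_n$ smaller than $1$, than $\min_{F_n}m_n$ and than all $\|f_j^n\|_o$. Now, apply Lemma \ref{add} with $\eps_n=2^{-n}\min\{\delta_1,\dots,\delta_n\}$ as follows:
\begin{itemize}
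\item For odd $n$, add the first vertex $y\notin F_n$ and a large unused $\lm_{n+1}\in\Lambda$.
\item For even $n$, add the first unused $\lm_{n+1}\in\Lambda$ and a remote vertex $y$ with $\|k_y\|_o^{-2}\le\kappa_o+2^{-n}\lm_{n+1}$.
\end{itemize}
This exhausts both $X$ and $\Lambda$. The new vertex receives mass at most $2\kappa_o/\lm_{n+1}+2^{1-n}$, and $\sum_{l\ge n}\eps_l\le\delta_n$. Therefore, $m_n$ converges in $\ell^1(X)$ to some $m\in\M$, and $f_j^n$ converges in $D_0$ to some $f_j\ne0$ with $\|f_j-f_j^n\|_o\le\delta_n$. By the choice of $\delta_n$ and Lemma \ref{kernels}(a), the $f_j$ span a dense subspace of $D_0$.

If $\lm_j>0$, then $\|f_j^n\|_{m_n}^2=Q(f_j^n)/\lm_j$ is bounded in $n$, so $f_j\in\ell^2(X,m)$ by Fatou's lemma. If $\lm_j=0$, then $f_j$ is constant. Passing to the limit in \eqref{eigen} for $g$ in the core $C_c(X)$, we find $L_mf_j=\lm_jf_j$.

It remains to show that the $f_j$ are complete in $\ell^2(X,m)$. Their orthogonal complement reduces $L_m$, so it suffices to consider $h\in D(L_m)$ in this complement. Then, $Q(h,f_j)=\lm_j\as{h,f_j}_m=0$ for all $j$, and density in $D_0$ gives $Q(h)=0$. In the transient case $h=0$ follows. In the recurrent case $h$ is a constant orthogonal to the constant $f_1$, so again $h=0$.

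\smallskip

\emph{Necessity in (b) and (c):} This is Lemma \ref{trace}.

\smallskip

\emph{Insufficiency in (c):} Choose finite sets $E_j$ with $n_j\geq1$ elements such that $\cp\ge4^j$ outside $E_j$. Let $m\in\M$ and let $\lm_1\le\lm_2\le\dots$ be the eigenvalues of $L_m$. A sum of $n$ diagonal entries of $L_m^{-1}$ is at most the sum of its $n$ largest eigenvalues. So Lemma \ref{trace} gives
$$\sum_{k>n_j}\frac1{\lm_k}\le\sum_{x\notin E_j}\frac{m(x)}{\cp(x)}\le4^{-j}m(X),\qquad j\geq1.$$
The numbers $t_k=2^{-k}+\sum_{j:\,2n_j\ge k}2^{-j}/n_j$ are strictly decreasing and summable, and $\sum_{k>n_j}t_k\ge2^{-j}$. Hence, $\{1/t_k:k\ge1\}$ is not realized.
\end{proof}

The assumptions of the next corollary hold, in particular, for all graphs with standard weights and bounded degree, since $\cp(x)\le Q(1_x)$.

\begin{corollary}[The spectra of finite measures]
Assume $\kappa<\infty$ and $\sum_xQ(1_x)=\infty$. A closed set $S\subseteq[0,\infty)$ equals $\sigma(L_m)$ for some $m\in\M$ if and only if it is unbounded and
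\begin{itemize}
\item $0\in S$, if the graph is recurrent;
\item $0$ is not an isolated point of $S$, if the graph is transient but not uniformly transient;
\item $0\notin S$ and $\sum_{\lm\in S}1/\lm<\infty$, if the graph is uniformly transient.
\end{itemize}
\end{corollary}
\begin{proof}
If $L_m$ were bounded, then $Q(1_x)\le\|L_m\|m(x)$ would be summable. The other conditions are necessary by Lemma \ref{trace} and because $0$ is an eigenvalue exactly in the recurrent case. For sufficiency, realize a countable dense subset of $S\setminus\{0\}$.
\end{proof}

\section{Generic singular continuous spectrum}
In this section we show that, in the absence of uniform transience, the measures just constructed are exceptional.

\bigskip

\begin{theorem}[The generic spectral type]\label{generic}
Let $(b,c)$ be connected and not uniformly transient. Then, for generic $m\in\M$, the spectrum of $L_m$ equals $[0,\infty)$ and is purely singular continuous in $(0,\infty)$.
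\end{theorem}

We use the following result, see also \cite{Gor}.

\begin{theorem}[del Rio, Makarov, Simon \cite{DMS}]\label{DMS}
Let $A$ be a selfadjoint operator with cyclic vector $\phi$ and without absolutely continuous spectrum, and let $[s_1,s_2]\subseteq\sigma(A)$. Then, for $\alpha$ in a dense $G_\delta$ subset of $\R$, the operator $A+\alpha\as{\cdot,\phi}\phi$ has no eigenvalue in $(s_1,s_2)$.
\end{theorem}

We also need eigenfunctions which do not vanish at a given vertex.

\begin{lemma}[Removing zeros]\label{zeros}
Let $\lm>0$ be an eigenvalue of $(F,m)$. Then, there are $m':F\to(0,\infty)$ arbitrarily close to $m$ such that $\lm$ is an eigenvalue of $(F,m')$ with an eigenfunction vanishing nowhere on $F$.
\end{lemma}
\begin{proof}
Let $q$ be the matrix of $Q$ on $H_F\cong\R^F$, so that \eqref{eigen} reads $qf=\lm mf$. Off the diagonal, $q$ agrees with the inverse of the Gram matrix $(k_x(y))_{x,y\in F}$, whose entries are all positive. Hence, $q$ is not block diagonal for any non-trivial partition of $F$.

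Suppose that the zero set $Z\subseteq F$ of the eigenfunction $f$ is not empty, and let $S=F\setminus Z$. Multiplying $m$ on $Z$ by a factor close to $1$ does not affect the equation for $f$. So we may assume that the block $q_{ZZ}-\lm m_Z$ is invertible. Choose $h_S\in\R^S$ with $q_{ZS}h_S\ne0$ and extend it to $h\in\R^F$ by
$$h_Z=-(q_{ZZ}-\lm m_Z)^{-1}q_{ZS}h_S\neq0 .$$
For small $\eps>0$, the function $f'=f+\eps h$ has no zeros in $S$, has fewer zeros than $f$ and satisfies $qf'=\lm mf'$ on $Z$. Set $m'=m$ on $Z$ and $m'=(qf')/(\lm f')$ on $S$. Then, $qf'=\lm m'f'$ on $F$ and $m'\to m$ as $\eps\to0$. Finitely many repetitions remove all zeros.
\end{proof}

It is convenient to work in the Baire space $\M_0=\{m\in\ell^1(X):m\ge0,\ m\ne0\}$, in which $\M$ is a dense $G_\delta$. For $m\in\M_0$, let $K_m$ be the Hilbert space $\{f\in D_0:\|f\|_m<\infty\}$ with scalar product $Q_m=Q+\as{\cdot,\cdot}_m$. Define
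$$J_m:K_m\to\ell^2(X),\quad f\mapsto m^{1/2}f,\qquad\text{and}\qquad R_m=J_mJ_m^*.$$
Then, $0\le R_m\le1$. For $m\in\M$ we have $R_m=(A_m+1)^{-1}$, where $A_m=m^{1/2}L_mm^{-1/2}$ is unitarily equivalent to $L_m$. If $f$ is an eigenfunction of $(F,m)$ for $\lm$, then $m^{1/2}f$ is an eigenvector of $R_m$ for $1/(1+\lm)$. Let $\mu_{m,x}$ be the spectral measure of $R_m$ for the vector $1_x$. By Lemma \ref{continuity}, it is weakly continuous in $m\in\M_0$.

\begin{proof}[Proof of Theorem \ref{generic}]
As $X$ is countable, it suffices to show for fixed $x$ that, for generic $m$, the measure $\mu_{m,x}$ is singular, has support $[0,1]$ and has no atom in $(0,1)$.

\smallskip

\emph{Step 1: The set of $m\in\M_0$ with singular $\mu_{m,x}$ is a dense $G_\delta$.}

A probability measure $\mu$ is singular if and only if, for each $n$, there is an open set $U$ of Lebesgue measure less than $1/n$ with $\mu(U)>1-1/n$. For fixed $n$ this condition is weakly open. Density holds because $R_m$ has finite rank for finitely supported $m$.

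\smallskip

\emph{Step 2: For a non-empty open interval $I\subseteq(0,1)$, the set of $m\in\M_0$ with $\mu_{m,x}(I)>0$ is open and dense.}

Openness follows from weak continuity. For density, it suffices to approximate a measure $m$ with finite support $F\supseteq\{o,x\}$. Choose $\lm$ with $1/(1+\lm)\in I$. As $\kappa_o=0$, we can let $y\to\infty$ along a sequence with $\|k_y\|_o\to\infty$. Then, $m'=m+\lm^{-1}\|k_y\|_o^{-2}1_y$ tends to $m$. In \eqref{pencil} we have $w=1/\lm$ and $a=a_y\to0$, so $(F\cup\{y\},m')$ has an eigenvalue tending to $\lm$. By Lemma \ref{zeros}, after an arbitrarily small change of $m'$ this eigenvalue has an eigenfunction which does not vanish at $x$. This gives $\mu_{m',x}(I)>0$.

\smallskip

By Steps 1 and 2, the set $\mathcal G$ of those $m\in\M$ for which $\mu_{m,x}$ is singular with support $[0,1]$ is a dense $G_\delta$ in $\M_0$.

\smallskip

\emph{Step 3: For a compact interval $I\subseteq(0,1)$ and $\delta>0$, the set $\mathcal N$ of $m\in\M_0$ such that $\mu_{m,x}$ has an atom of mass at least $\delta$ in $I$ is closed and nowhere dense.}

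Closedness follows from weak continuity and compactness of $I$. So it suffices to show that no $m\in\mathcal G$ is an interior point of $\mathcal N$. Let $A=A_m$ and $\phi=A^{1/2}1_x$. On the cyclic subspace $\mathcal C$ generated by $\phi$, the operator $A$ is purely singular with spectrum $[0,\infty)$. Indeed, the spectral measure of $\phi$ for $A$ has the density $s\mapsto s$ with respect to that of $1_x$.

For $t>0$ let $m_t=m+t1_x$, let $d$ be multiplication by $(m/m_t)^{1/2}$ and let $T=A^{1/2}d$. Comparing quadratic forms, we find
$$T^*T=A_{m_t},\qquad TT^*=A+\alpha\as{\cdot,\phi}\phi,\qquad\text{where }\alpha=-\frac t{m(x)+t}.$$
Suppose that $m_t\in\mathcal N$. Then, $T^*T\psi=\lm\psi$ for some $\psi$ with $\psi(x)\ne0$ and some $\lm$ with $1/(1+\lm)\in I$. So $T\psi$ is an eigenvector of $TT^*$ for $\lm$, and
$$d(x)\as{T\psi,\phi}=\as{T\psi,T1_x}=\lm\psi(x)\ne0 .$$
As $\mathcal C$ reduces $TT^*$, the restriction of $TT^*$ to $\mathcal C$ has the eigenvalue $\lm$. By Theorem \ref{DMS}, this is impossible for a dense set of $\alpha$. Hence, $m_t\notin\mathcal N$ for arbitrarily small $t$.

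\smallskip

Removing countably many sets $\mathcal N$ from $\mathcal G$ completes the proof.
\end{proof}

\section{The generic spectrum on $\ell^p$}\label{lp}
In this section we show that the inclusion \eqref{LP} is generically an equality.

\bigskip

\begin{theorem}[The generic $\ell^p$ spectra]\label{sector}
Let $(b,c)$ be a connected graph of bounded edge resistance which is not uniformly transient. Then, for generic $m\in\M$, we have $\sigma(L_{m,p})=\Sec_p$ for all $1\le p\le\infty$.
\end{theorem}

We will transplant approximate eigenfunctions from $(0,\infty)$ to the graph, using Green functions of finite sets as coordinates.

\begin{lemma}[Harmonic coordinates]\label{coordinates}
In the situation of the theorem, there are, for all large $N$, finite sets $\Omega_N$, vertices $x_N\in\Omega_N$ and functions $h_N\ge0$ vanishing outside $\Omega_N$ with the following properties:
\begin{itemize}
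\item[(a)] Each vertex lies in only finitely many $\Omega_N$, and $\sum_{y\in\Omega_N}c(y)\le4N^{-2}$.
\item[(b)] $h_N(x_N)\ge N/4$, and $\sum_zb(y,z)(h_N(y)-h_N(z))=0$ for $y\in\Omega_N\setminus\{x_N\}$.
\item[(c)] $|h_N(y)-h_N(z)|\le2K/N$ for all neighbors $y,z$.
\item[(d)] With $\Gamma_N(y)=\frac12\sum_zb(y,z)(h_N(y)-h_N(z))^2$, every continuous $\psi$ with compact support in $(0,\infty)$ satisfies
$$\lim_{N\to\infty}N\sum_{y\in X}\psi(h_N(y))\Gamma_N(y)=\int_0^\infty\psi(t)\,dt .$$
\end{itemize}
\end{lemma}
\begin{proof}
As $\kappa_o=0$, there are $\ph_N\in C_c(X)$ and $x_N$ with $\ph_N(x_N)=1$ and $\|\ph_N\|_o\le1/N$. Let $\Omega_N=\{\ph_N>1/2\}$. Since $\ph_N\to0$ pointwise and $\sum c\ph_N^2\le N^{-2}$, we obtain (a).

Let $Q'$ be the energy of $(b,0)$. It is a scalar product on the functions supported in $\Omega_N$. Let $g$ represent evaluation at $x_N$ in this space and set $h=h_N=g/N$. As $g$ minimizes $Q'(f)-2f(x_N)$, cutting off shows $0\le g\le g(x_N)$. The function $f=(2\ph_N-1)_+$ is supported in $\Omega_N$, and so
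$$1=Q'(g,f)^2\le Q'(g)Q'(f)\le4N^{-2}g(x_N).$$
Together with $Q'(g,1_y)=0$ for $y\in\Omega_N\setminus\{x_N\}$, this gives (b).

Let $y,z$ be neighbors with $r=g(y)-g(z)>0$. The function $f=\min\{(g-g(z))_+,r\}$ is supported in $\Omega_N$ and is a non-decreasing $1$-Lipschitz function of $g$. Hence, $Q'(f)\le Q'(g,f)=f(x_N)=r$. Now, \eqref{edge} and (a) give $r^2\le K(r+4N^{-2}r^2)$. For $N^2\ge8K$ this yields $r\le2K$, which is (c).

For $0<t<N/4$ we have $Q'(h,1_{\{h>t\}})=1/N$, that is,
$$N\sum_{(y,z):\,h(z)\le t<h(y)}b(y,z)(h(y)-h(z))=1 .$$
Let $\psi$ be supported in $(0,\tau-1)$ and let $N$ be large. Integrating the identity against $\psi$ gives
$$\int_0^\infty\psi=N\sum_{(y,z):\,h(z)<h(y)}b(y,z)(h(y)-h(z))^2\,\overline\psi(y,z),$$
where $\overline\psi(y,z)$ is the mean of $\psi$ over $[h(z),h(y)]$. The expression in (d) arises by replacing this mean with $\frac12(\psi(h(y))+\psi(h(z)))$. By (c), the two differ by $o(1)$, uniformly over neighbors, and both vanish unless $h(y)\le\tau$. Integrating the identity over $(0,\tau)$ shows that the pairs with $h(y)\le\tau$ have total weight $N\sum b(y,z)(h(y)-h(z))^2\le\tau$. This proves (d).
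\end{proof}

\begin{proof}[Proof of Theorem \ref{sector}]
Let $\LL\ph(x)=\sum_yb(x,y)(\ph(x)-\ph(y))+c(x)\ph(x)$. We call $\ph:X\to\C$ a \emph{test function} if both $\ph$ and $\LL\ph$ have finite support. In this case $\ph=(L_m+1)^{-1}(\ph+m^{-1}\LL\ph)$. As the resolvents on the spaces $\ell^p(X,m)$ agree on $C_c(X)$, we obtain $L_{m,p}\ph=m^{-1}\LL\ph$.

Fix $1<p\le2$, $z\in\Sec_p\setminus\{0\}$ and $\eps>0$. Let $\mathcal U$ be the set of $m\in\M$ for which some test function satisfies
$$\|m^{-1}\LL\ph-z\ph\|_{\ell^p(X,m)}<\eps\|\ph\|_{\ell^p(X,m)} .$$
This inequality involves only finitely many values of $m$, so $\mathcal U$ is open.

\smallskip

\emph{Step 1: The model on $(0,\infty)$.} For $\zeta=1/p+i\xi$ and $1/p+1/p'=1$ we have
$$\zeta(1-\zeta)=\frac1{pp'}+\xi^2+i\xi\Big(1-\frac2p\Big).$$
As $\xi$ runs through $\R$, the argument of this number covers $[-\omega,\omega]$, where $\tan\omega=\frac12(1-2/p)\sqrt{pp'}$, that is, $\sin\omega=1-2/p$. So $z=\zeta(1-\zeta)/\beta$ for some $\xi\in\R$ and $\beta>0$. Let $0\ne\chi\in C_c^\infty(\R)$ and, for $r>0$, set
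$$\Phi(t)=t^\zeta\chi(r^{-1}\log t),\qquad\Psi(t)=-\beta^{-1}t^2\Phi''(t)-z\Phi(t).$$
Then, $\Psi(t)=-\beta^{-1}t^\zeta\big((2\zeta-1)r^{-1}\chi'+r^{-2}\chi''\big)(r^{-1}\log t)$. As $|t^\zeta|^pt^{-2}=1/t$, we can fix $r$ so large that
\begin{equation}\label{model}
\int_0^\infty|\Psi(t)|^pt^{-2}\,dt<\eps^p\int_0^\infty|\Phi(t)|^pt^{-2}\,dt .
\end{equation}

\emph{Step 2: The set $\mathcal U$ is dense.} Let $m\in\M$. Choose $0<t_1<t_2$ such that the support of $\Phi$ lies in $(t_1,t_2)$. Let $W=\{t_1\le h_N\le t_2\}$ and $\ph=\Phi\circ h_N$. By Lemma \ref{coordinates}(b) and (c), for large $N$ we have $W\subseteq\Omega_N\setminus\{x_N\}$, and both $\ph$ and $\LL\ph$ vanish outside $W$. On $W$ set
$$\nu=\beta h_N^{-2}\Gamma_N,\qquad\rho=c+N^{-2}m,\qquad m_N=\nu+\rho,$$
and let $m_N=m$ outside $W$. Parts (d) and (a) of the lemma give $\nu(W)=O(N^{-1})$, $\rho(W)=O(N^{-2})$ and $m(W)\to0$. Hence, $m_N\to m$ in $\M$.

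Now, expand $\Phi$ by Taylor's formula in the sum defining $\LL\ph$. The first order term vanishes by (b), and the remainder is controlled by (c). So, uniformly on $W$,
$$\LL\ph=-\Phi''(h_N)\Gamma_N+O(\Gamma_N/N)+c\ph ,$$
and therefore
$$\LL\ph-zm_N\ph=\Psi(h_N)\nu+O(\nu/N)+O(\rho).$$
Using $(\nu/m_N)^pm_N\le\nu$ and $(\rho/m_N)^pm_N\le\rho$, we arrive at
\begin{align*}
N^{1/p}\|m_N^{-1}\LL\ph-z\ph\|_{\ell^p(X,m_N)}&\le\Big(N\sum_W|\Psi(h_N)|^p\nu\Big)^{1/p}+O(N^{-1/p}),\\
N^{1/p}\|\ph\|_{\ell^p(X,m_N)}&\ge\Big(N\sum_W|\Phi(h_N)|^p\nu\Big)^{1/p}.
\end{align*}
By (d), the two expressions in brackets converge to $\beta$ times the integrals in \eqref{model}. Thus, $m_N\in\mathcal U$ for large $N$.

\smallskip

\emph{Step 3: Conclusion.} Intersect the sets $\mathcal U$ over rational $p\in(1,2]$, over $z$ in a countable dense subset of $\Sec_p\setminus\{0\}$ and over rational $\eps>0$. For $m$ in this dense $G_\delta$ we have $\Sec_p\subseteq\sigma(L_{m,p})$ for all rational $p\in(1,2]$. For arbitrary $p\in[1,2)$, the union of the $\Sec_q$ over rational $q\in(p,2]$ is dense in $\Sec_p$. So Lemma \ref{monotone} extends the inclusion first to $p\in[1,2]$ and then to all $p$. The reverse inclusion is \eqref{LP}.
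\end{proof}

\section{Stars and the optimality of the results}\label{optimal}
In this section we use star graphs to rule out three natural strengthenings of the preceding theorems.

\bigskip

\begin{example}[Stars]\label{star}
Let $X=\{0,1,2,\dots\}$ and $c=1_0$. Let the only edges be those joining $0$ to $n\ge1$, with summable weights $b_n>0$. The graph is transient since $c\neq0$, and it is not uniformly transient since $\cp(n)\le b_n$.

Let $m\in\M$ and let $u\in K_m$ represent evaluation at $0$. Then, $u(0)^{-1/2}u$ and the functions $(b_n+m(n))^{-1/2}1_n$, $n\ge1$, form an orthonormal basis of $K_m$. Hence,
\begin{equation}\label{rankone}
R_m=\theta+\as{\cdot,v}v,\qquad v=u(0)^{-1/2}m^{1/2}u,
\end{equation}
where $\theta$ is multiplication by $\theta_0=0$ and $\theta_n=m(n)/(b_n+m(n))$. From $Q_m(u,1_n)=0$ we get $u(n)=(1-\theta_n)u(0)$, and $u(0)=Q_m(u)\ge u(0)^2$ gives $u(0)\le1$. So $v(n)^2=u(0)\theta_n(1-\theta_n)b_n\le b_n$ for $n\geq1$. As $R_m\le1$ forces $\|v\|\le1$, we obtain
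\begin{equation}\label{quasi}
\|(R_m-\theta_n)1_n\|\le b_n^{1/2},\qquad n\ge1 .
\end{equation}

By \eqref{rankone} and the Kato--Rosenblum theorem, no $m\in\M$ produces absolutely continuous spectrum. So, in (P7), singular continuous cannot be replaced by absolutely continuous.

On $\ell^p(X,m)$, the resolvent acts as $f\mapsto\theta f+u(0)^{-1}\as{f,u}_mu$. For every $p$, its Fredholm essential spectrum is the set $Z\subseteq[0,1]$ of subsequential limits of $(\theta_n)$. As $\C\setminus Z$ is connected, the rest of the spectrum consists of eigenvalues. If $f$ is an eigenfunction for $\zeta\notin Z$, then $(\zeta-\theta)f$ is a multiple of $u$. So $f$ is bounded and lies in all $\ell^p(X,m)$. Thus, the spectrum is independent of $p$ for every $m\in\M$, and the assumption on the edge resistance cannot be dropped from Theorems \ref{main} and \ref{sector}.
\end{example}

In view of Theorems \ref{inverse}(a) and \ref{generic}, one might hope to prescribe singular continuous spectral types as well. For general graphs, no such type can be prescribed.

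\begin{theorem}[Operators common to all graphs]
For a selfadjoint operator $B$ on a separable Hilbert space, the following assertions are equivalent:
\begin{itemize}
\item[(i)] On every connected graph which is transient but not uniformly transient, there is an $m\in\M$ such that $L_m$ is unitarily equivalent to $B$.
\item[(ii)] $B$ is unbounded, has an orthonormal basis of eigenvectors, and all its eigenvalues are simple and positive.
\end{itemize}
\end{theorem}
\begin{proof}
(ii) $\Longrightarrow$ (i): This is Theorem \ref{inverse}(a).

(i) $\Longrightarrow$ (ii): Consider first the path $0,1,2,\dots$ with unit edge weights and $c=1_0$. It is transient, and a tent function shows $\cp(n)\le2/n$. Here, $L_m$ is non-negative and injective, and it is unbounded since $\sum_nQ(1_n)=\infty$. Its eigenvalues are simple, as an eigenfunction is determined by its value at $0$. So $B$ has these properties.

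Suppose that some unit vector has a continuous spectral measure $\mu$ for $(B+1)^{-1}$. Choose $r_n\in(0,1]$ such that every interval of length $2r_n$ has $\mu$-measure at most $4^{-n}$. Consider the star with $b_n=4^{-n}r_n^2$. By (i), there are $m\in\M$ and a unit vector $\psi\in\ell^2(X)$ with spectral measure $\mu$ for $R_m$. The vectors $\psi_t=e^{itR_m}\psi$ have the same spectral measure. Let $P_n$ be the spectral projection of $R_m$ for $[\theta_n-r_n,\theta_n+r_n]$. By \eqref{quasi},
$$|\psi_t(n)|\le\|P_n\psi_t\|+\|(1-P_n)1_n\|\le2^{-n}+r_n^{-1}b_n^{1/2}=2^{1-n}$$
for all $t\in\R$ and $n\ge1$. As $\mu$ is continuous, Wiener's theorem gives $\frac1\tau\int_0^\tau|\psi_t(n)|^2dt\to0$ as $\tau\to\infty$ for each $n$. By dominated convergence, this contradicts $\sum_n|\psi_t(n)|^2=1$.
\end{proof}

\appendix

\section{Continuity in the measure}
In this appendix we prove the continuity statement used for Theorem \ref{generic}.

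\begin{lemma}\label{continuity}
The map $m\mapsto R_m$ is strongly continuous on $\M_0$.
\end{lemma}
\begin{proof}
Fix $x\in X$ and let $u_m\in K_m$ represent evaluation at $x$, so that $R_m1_x=m(x)^{1/2}m^{1/2}u_m$. As $u_m$ minimizes $Q_m(f)-2f(x)$, cutting off shows $0\le u_m\le u_m(x)$. The number $u_m(x)$ is the squared norm of the evaluation. It is locally bounded in $m$: if $m(y)>0$, then $Q_{m'}(f)\ge Q(f)+\frac12m(y)f(y)^2$ for all $m'$ near $m$.

Now, let $m'\to m$. The functions $v=u_{m'}-u_m$ are uniformly bounded and lie in $K_m\cap K_{m'}$. From $Q_{m'}(u_{m'},v)=v(x)=Q_m(u_m,v)$ we obtain
$$\|v\|_{m'}^2\le Q_{m'}(v)=\sum_{y\in X}(m(y)-m'(y))u_m(y)v(y)\to0 .$$
Moreover, $\|((m')^{1/2}-m^{1/2})u_m\|_{\ell^2(X)}^2\le\|m'-m\|_1\|u_m\|_\infty^2\to0$. Hence, $R_{m'}1_x\to R_m1_x$. As the operators are contractions, the claim follows.
\end{proof}

\section{Monotonicity of the $\ell^p$ spectra}
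In this appendix we recall an interpolation argument used for Theorem \ref{sector}.

\begin{lemma}\label{monotone}
Let $m\in\M$, $1\le p\le q\le2$ and $1/p+1/p'=1$. Then, $\sigma(L_{m,q})\subseteq\sigma(L_{m,p})=\sigma(L_{m,p'})$.
\end{lemma}
\begin{proof}
By the spectral mapping theorem, it suffices to treat $G_p=(L_{m,p}+1)^{-1}$. These operators have a common symmetric non-negative kernel. So $G_{p'}$ is the transpose of $G_p$, which gives the equality. As $m$ is finite, $G_q$ and $G_{p'}$ are also restrictions of $G_p$. If $\zeta-G_p$ is invertible, then so is $\zeta-G_{p'}$, and the second inverse is a restriction of the first. By the Riesz--Thorin theorem this inverse is bounded on $\ell^q(X,m)$, where it inverts $\zeta-G_q$.
\end{proof}

\begin{thebibliography}{KLSW}

\bibitem[BCG]{BCG} M. Barlow, T. Coulhon, A. Grigor'yan, \emph{Manifolds and graphs with slow heat kernel decay}, Invent. Math. 144 (2001), 609--649.

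\bibitem[BHK]{BHK} F. Bauer, B. Hua, M. Keller, \emph{On the $l^p$ spectrum of Laplacians on graphs}, Adv. Math. 248 (2013), 717--735.

\bibitem[DMS]{DMS} R. del Rio, N. Makarov, B. Simon, \emph{Operators with singular continuous spectrum: II. Rank one operators}, Comm. Math. Phys. 165 (1994), 59--67.

\bibitem[DFP]{DFP} B. Devyver, M. Fraas, Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014), 4422--4489.

\bibitem[EN]{EN} K.-J. Engel, R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem[Gor]{Gor} A. Ya. Gordon, \emph{Pure point spectrum under 1-parameter perturbations and instability of Anderson localization}, Comm. Math. Phys. 164 (1994), 489--505.

\bibitem[HK]{HK} K. Hassani Monfared, E. Khanmohammadi, \emph{A structured inverse spectrum problem for infinite graphs}, arXiv:1512.05834.

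\bibitem[HKSW]{HKSW} B. Hua, M. Keller, M. Schwarz, M. Wirth, \emph{Sobolev-type inequalities and eigenvalue growth on graphs with finite measure}, arXiv:1804.08353.

\bibitem[KLSW]{KLSW} M. Keller, D. Lenz, M. Schmidt, R. K. Wojciechowski, \emph{Note on uniformly transient graphs}, Rev. Mat. Iberoam. 33 (2017), 831--860; arXiv:1412.0815.

\bibitem[KPP]{KPP} M. Keller, Y. Pinchover, F. Pogorzelski, \emph{Optimal Hardy inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys. 358 (2018), 767--790.

\bibitem[Kh]{Kh} E. Khanmohammadi, \emph{A structured inverse spectrum problem for infinite graphs and unbounded operators}, arXiv:1708.01708.

\bibitem[Kun]{Kun} P. C. Kunstmann, \emph{$L_p$-spectral properties of the Neumann Laplacian on horns, comets and stars}, Math. Z. 242 (2002), 183--201.

\bibitem[LSS]{LSS} D. Lenz, M. Schmidt, P. Stollmann, \emph{Metric Poincar\'e type inequalities and lower bounds on the infimum of the spectrum for graphs}, arXiv:1801.09279.

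\bibitem[LP]{LP} V. A. Liskevich, M. A. Perelmuter, \emph{Analyticity of sub-Markovian semigroups}, Proc. Amer. Math. Soc. 123 (1995), 1097--1104.

\bibitem[RS]{RS} G. Rozenblum, M. Solomyak, \emph{Spectral estimates for the Schr\"odinger operators with sparse potentials on graphs}, arXiv:1104.3455.

\bibitem[Sim]{Sim} B. Simon, \emph{Operators with singular continuous spectrum: I. General operators}, Ann. of Math. 141 (1995), 131--145.

\bibitem[Voi]{Voi} J. Voigt, \emph{The sector of holomorphy for symmetric submarkovian semigroups}, in: Functional analysis (Trier, 1994), de Gruyter, 1996, 449--453.

\end{thebibliography}

\end{document}
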